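# The B-meson decay constant and the b-quark mass in HQET without a power divergence in the statistical noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In lattice HQET the logarithm of the noise-to-signal ratio of a static-light correlation function diverges like $1/a$, up to logarithms. Link smearing lowers the coefficient but not the power. I construct a static propagator that reproduces the unsmeared theory up to any prescribed power of $a$, and for which this logarithm is at most $\exp(C\sqrt{\ln(1/a)})$, less than any power of $1/a$. The bound is proved from one assumption, the leading-order universality of the static action at short distances. It carries over to the ${\rm B_s}$-meson decay constant and the b-quark mass. The result is asymptotic, and no new numerical values are given.

## 1 Introduction

Tests of the standard model in B-physics need the decay constant $F_{\rm B_s}$ and the b-quark mass from first principles. The b-quark is hard to resolve on a lattice that also contains a light hadron, which makes the heavy quark effective theory (HQET) attractive. Its leading term is the static Lagrangian $\bar\psi_{\rm h}D_0\psi_{\rm h}$ [1], whose propagator is a Wilson line. In this approximation, combined for the decay constant with data around charm, Heitger [2] reported the quenched continuum results $F_{\rm B_s}=206(10)$ MeV and $\overline m_{\rm b}(\overline m_{\rm b})=4.12(8)$ GeV.

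The linearly divergent self-energy of the static quark causes two problems in such a computation.

1. It must be subtracted non-perturbatively. Matching to QCD in a small volume achieves this [3]. The method has since been extended to first order in the inverse heavy quark mass $1/M$ with dynamical quarks [4], and combined with relativistic step scaling [5,6], most recently for three flavours [7].

2. It stays in the statistical error. At time separation $x_0$ the noise-to-signal ratio is [8,9]
$$R_{\rm NS}\propto e^{\mu x_0},\qquad \mu\simeq e^{(1)}g_0^2/a .\tag{1}$$
The HYP links used in [2] reduce $e^{(1)}$ from $0.168$ to $0.048$, and a later choice of parameters gives $0.035$ [9]. HYP links are still used in [7].

The second problem has only been mitigated. Smearing over a radius $r$ with the gradient flow [10,11] gives $\mu\propto\bar g^2/r$ but leaves errors of order $r^2$, so $r$ takes over the role of $a$. A generalized eigenvalue problem of fixed size [12] shortens the required $x_0$ by a constant factor. The Lanczos method [13] needs only $x_0\propto\sqrt a\,\ln(1/\epsilon)$ for accuracy $\epsilon$ with exact data, but there $\mu x_0$ is still of order $a^{-1/2}$ up to logarithms. Multilevel sampling [14], contour deformations and learned control variates [15] attack the noise directly. I know of no bound for them that removes the power of $1/a$ from static-light correlation functions.

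Here I show that the power can be removed without changing the gauge ensemble or the light-quark propagators. For fixed $x_0$ and a bias of any prescribed order in $a$,
$$\ln R_{\rm NS}\le\exp\big(C\sqrt{\ln(1/a)}\big)=a^{-o(1)} .\tag{2}$$
A smeared line serves as a cheap first approximation to the unsmeared one. Its error is then corrected iteratively, on a hierarchy of time scales. The iteration is a form of defect correction, closest to the parareal algorithm and its multilevel versions [16]. Its application to smeared Wilson lines and the bound (2) are, to my knowledge, new.

## 2 The ${\rm B_s}$-meson decay constant

### 2.1 Correlation functions in the static theory

Consider lattice QCD with the plaquette action and Wilson quarks, in a periodic box $L^3$ of infinite time extent. The weight of the gauge fields is taken to be positive. Let $\mathcal H$ be the space of states with ${\rm B_s}$ quantum numbers and one Eichten–Hill static quark at $\mathbf x=0$. The transfer matrix is positive [17]. Dividing it by its vacuum eigenvalue, I write it on $\mathcal H$ as
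$$T=e^{-a(E_{\rm stat}+H)},\qquad \min{\rm spec}\,H=0 .$$
The bare static axial current creates a state $\psi\in\mathcal H$. The bare decay matrix element is $\Phi=|\langle\Omega|\psi\rangle|$, where $\Omega$ is the normalized ground state. All times below are multiples of $a$.

By a *line* of length $u$ I mean a finite sum $X=\sum_i\alpha_iX_i$ with real coefficients. Each $X_i$ is an SU(3) matrix that depends only on the links in a time slab of thickness $u$. It has the gauge transformation law and spatial symmetries of the Wilson line crossing the slab at $\mathbf x=0$.

Putting $X$ in place of that Wilson line in the path integral defines an operator $\hat X$ on $\mathcal H$. Lines in adjacent slabs can be joined, which multiplies the operators. Time reflection gives the adjoint.

The *weight* $|X|=\sum_i|\alpha_i|$ is evaluated without using cancellations between terms. It satisfies $|XY|\le|X||Y|$ and $|X+Y|\le|X|+|Y|$. On a single gauge field, the estimator of $\langle\psi|\hat X|\psi\rangle$ is a trace of $X$ with the light-quark propagator $S$. Since the $X_i$ are unitary,
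$$\text{variance}\le V\,|X|^2 .\tag{3}$$
Here $V$ is a constant times the largest value of $\langle{\rm tr}\,SS^\dagger\rangle$, a light pseudoscalar correlation function that does not involve the static quark.

Let $W(u)$ be the unsmeared Wilson line multiplied by $e^{E_{\rm stat}u}$. Then
$$\hat W(u)=e^{-uH},\qquad |W(u)|=e^{E_{\rm stat}u},$$
and (3) reproduces the divergent part of (1). The task is to find a line with nearly the same operator and a much smaller weight.

### 2.2 Universality at short distances

Let $F_r(u)$ be the Wilson line of the gauge field at flow time $r^2/8$. The flow is driven by the plaquettes inside the slab only, so $F_r(u)$ is a line of weight one.

**Assumption U.** There are a distance $t_*$ and constants $\kappa\ge1$, $p>0$, all independent of $a$, with the following properties. First, $|aE_{\rm stat}|\le\kappa$. Second, for all $a\le r\le t\le u\le t_*$ there is a number $c>0$ such that
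$$\big\|e^{-tH}\big[c\hat F_r(u)-e^{-uH}\big]e^{-tH}\big\|\le\kappa\,(r/t)^p ,\tag{4}$$
$$\|c\hat F_r(u)\|\le\zeta,\qquad|\ln c|\le\kappa\,u/r+\ln\zeta ,\tag{5}$$
where $\zeta=\kappa\,[1+\ln(t_*/a)]^\kappa$.

The distance $t_*$ may be as short as one likes, so only the asymptotically free regime is involved. In that regime U is the leading order of Symanzik's effective description [18], with $r$ in place of the lattice spacing, as follows.

At energies far below $1/r$, flowing the line adds local terms $\bar\psi_{\rm h}\mathcal O\psi_{\rm h}$ to the action. Spin symmetry and local conservation of heavy flavour [9,19] require $\mathcal O$ to be a spin-independent cubic scalar without spatial derivatives of $\psi_{\rm h}$. Terms containing $D_0\psi_{\rm h}$ vanish by the field equation. After the identity, the first allowed operators are $\mathbf D\cdot\mathbf E$ and light-quark bilinears, of dimension three. Hence
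$$\hat F_r(u)\simeq Z\,e^{-E_ru}\Big\{e^{-uH}-r^2\!\int_0^u\!{\rm d}s\;e^{-(u-s)H}\,\mathcal O\,e^{-sH}+\dots\Big\},\tag{6}$$
where the dots include terms $r^3\mathcal O$ at the two ends.

The energy $E_r$ of the flowed line is finite as $a\to0$ and of order $1/r$. Its one-loop self-energy part is $C_F\alpha_s/(\sqrt\pi\,r)$ [11]. The factor $Z$ renormalizes the junctions of flowed and unflowed lines. These are operators of lowest dimension, so they diverge only logarithmically and give a power of $\bar g^2(1/r)/g_0^2$. With $c=e^{E_ru}/Z$, the operator $c\hat F_r(u)$ is the subtracted evolution of the flowed theory times such junction factors. This gives (5).

Between $e^{-tH}$ and $e^{-t'H}$, an operator of dimension three has norm of order $\min(t,t')^{-3}$. The correction in (6) therefore contributes
$$r^2\int_0^\infty{\rm d}s\,(t+s)^{-3}\sim(r/t)^2$$
to (4), times a power of $1+\ln(t/r)$ from anomalous dimensions. This gives (4) for any $p<2$.

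This is the kind of argument on which the continuum limit of lattice HQET rests. It is not a mathematical proof. Moreover, U asks for a bound uniform in the states, while the expansion is usually written for individual matrix elements. I therefore keep U as an explicit hypothesis, and the theorems below are deduced from it without further approximation. From now on $t_*=1$ and $a\le1$.

### 2.3 A static propagator with reduced noise

Choose an integer $m\ge\max(3,\zeta)$ and put $\theta=1/(4m)$. Let $\rho$ be the smallest integer with $\kappa\rho^{-p}\le\theta^2/8$. Define
$$r_k=m^ka,\qquad t_k=\rho\,r_k,\qquad P_k=e^{-t_kH}.$$
For $j\ge2$ I construct lines $Q_{k,j}$ of length $t_k$ that approximate $P_k$ to order $\theta^j$, starting from $Q_{0,j}=W(t_0)$.

Suppose that level $k$ is available and that $t_{k+1}\le1$. A first approximation to $P_k^n$ is
$$G_2(0)=1,\qquad G_2(1)=Q_{k,3},\qquad G_2(2)=Q_{k,3}Q_{k,3},$$
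$$G_2(n)=Q_{k,3}\;c_{k,n}F_{r_k}\big((n-2)t_k\big)\;Q_{k,3},\qquad3\le n\le m .\tag{7}$$
Here $c_{k,n}=c\,e^{-\xi}$, where $c$ is the number provided by U for $r=r_k$, $t=t_k$, $u=(n-2)t_k$. Any mistuning $0\le\xi\le\theta^2/8$ is allowed.

This approximation is refined, for $0\le n\le m$, by
$$G_{j+1}(n)=G_j(n)+\sum_{i=0}^{n-1}G_2(n-1-i)\,\big[\,Q_{k,j+2}\,G_j(i)-G_j(i+1)\,\big].\tag{8}$$
The bracket measures how far $G_j$ is from obeying the true evolution over one step. The cheap line $G_2$ carries this defect to the final time. The next level is
$$Q_{k+1,j}=G_j(m).$$
On a given gauge field, (7) and (8) are recursions for $3\times3$ matrices, which can be tabulated for every starting time.

**Lemma.** Assume U and put $A=3\kappa m\rho$. For all $j\ge2$ and all $k$ with $t_k\le1$,
$$\|\hat Q_{k,j}-P_k\|\le\theta^j,\qquad\ln|Q_{k,j}|\le2^{3k+j}A .\tag{9}$$

*Proof.* For $k=0$ the error vanishes and $\ln|Q_{0,j}|\le\kappa\rho$. Assume (9) at level $k$ for all $j$. Write $P=P_k$ and
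$$D_j(n)=\hat G_j(n)-P^n,\qquad d_j=\max_{n\le m}\|D_j(n)\| .$$

*First approximation.* For $n\ge3$, let $X$ be the middle factor of (7). By (4) and the bound on $\xi$,
$$\|P\hat XP-P^n\|\le\theta^2/8+\theta^2/8 .$$
By (5), $\|\hat X\|\le\zeta\le m$. Replacing the two factors $P$ by $\hat Q_{k,3}$ thus adds at most $m(2\theta^3+\theta^6)\le\frac34\theta^2$. For $n\le2$ the error is at most $2\theta^3+\theta^6$. Hence $d_2\le\theta^2$.

*Refinement.* Since $G_j(0)=1$, the following sum telescopes:
$$\sum_{i=0}^{n-1}P^{n-1-i}\big[P\hat G_j(i)-\hat G_j(i+1)\big]=-D_j(n).$$
The bracket equals $PD_j(i)-D_j(i+1)$. Inserting $\hat G_2(n)=P^n+D_2(n)$ in (8) gives the exact relation
$$\begin{aligned}D_{j+1}(n)={}&\sum_{i=0}^{n-1}D_2(n-1-i)\big[PD_j(i)-D_j(i+1)\big]\\&+\sum_{i=0}^{n-1}\hat G_2(n-1-i)\,\big[\hat Q_{k,j+2}-P\big]\,\hat G_j(i).\end{aligned}$$
If $d_j\le\theta^j$, then $\|P\|\le1$ and $m\theta=\frac14$ imply
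$$d_{j+1}\le2m\theta^{j+2}+m(1+\theta^2)^2\theta^{j+2}\le\theta^{j+1}.$$
Setting $n=m$ proves the first inequality at level $k+1$.

*Weights.* Put $w=8^kA$ and $h_j=\ln\max_n|G_j(n)|\ge0$. By the induction hypothesis, $\ln|Q_{k,j}|\le2^jw$. From (5) and (7),
$$h_2\le16w+\kappa m\rho+\ln m\le17w .$$
From (8),
$$h_{j+1}\le h_j+h_2+2^{j+2}w+\ln(2m+1)\le h_j+(18+2^{j+2})\,w .$$
Summation gives $h_j\le(18j-35+2^{j+2})\,w\le2^{j+3}w$, which is the second inequality at level $k+1$. ∎

Each level multiplies the length by $m$ but the bound on the logarithm of the weight by only 8. Since $m$ is free, the power of $1/a$ can be made as small as desired.

**Theorem 1.** Assume U. There is a constant $C$, depending only on $\kappa$ and $p$, with the following property. For every $x_0>0$ and $0<\delta\le\frac13$ there is a line $G$ of length $x_0$ with
$$\|\hat G-e^{-x_0H}\|\le\delta,\qquad\ln|G|\le(1+x_0)\,e^{C\sqrt y},\qquad y=\ln\frac{1+x_0}{a\,\delta}.\tag{10}$$

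*Proof.* Take $m=\lceil\max(3,\zeta,e^{\sqrt y})\rceil$ and $j=2+\lceil\sqrt y\rceil$. Since $y>1$ and $\ln\zeta=O(1+\ln y)$, the numbers $\ln m$, $\ln\rho$ and $\ln A$ are all $O(\sqrt y)$.

If $t_0>1$, take $G=W(x_0)$, for which $\ln|G|\le\kappa\rho x_0$.

Otherwise let $K$ be the largest index with $t_K\le1$. Then $K\le\ln(1/a)/\ln m\le\sqrt y$. Divide $x_0$ greedily into intervals of lengths $t_K,\dots,t_0$ and a remainder shorter than $t_0$. Since $t_K>1/m$, there are at most $m(K+x_0)$ intervals. Let $G$ be the product of the corresponding $Q_{k,j}$, with $W$ on the remainder.

The number of intervals is also at most $x_0/a$, and $\theta^j\le\theta^2e^{-y}$. The error is therefore at most
$$(1+\theta^j)^{x_0/a}-1\le e^{\theta^2\delta}-1\le\delta .$$
By the Lemma,
$$\ln|G|\le\big[1+m(K+x_0)\big]\,2^{3K+j}A,$$
which is of the form (10). ∎

Take $\delta$ to be a power of $a$. Then (3) and (10) give (2), provided that $V$ and the inverse of the subtracted signal grow at most like powers of $1/a$. Only the lowest order of Symanzik's expansion has entered, although the bias is of arbitrarily high order. No improvement operators or coefficients are needed.

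### 2.4 Matrix element in the static theory

The line $G$ contains $E_{\rm stat}$ and the $c_{k,n}$, which are not known beforehand. They can be treated as variational parameters. For this I use the conditions that underlie any extraction of a ground state.

**Assumption S.** The ground state $\Omega$ is simple, and its gap is at least a constant $\Delta>0$. After enlarging $\kappa$ if necessary, $\Phi\ge a^\kappa$, $\|\psi\|\le a^{-\kappa}$ and $V\le a^{-\kappa}$.

**Theorem 2.** Assume U and S, and let $0<\epsilon<1$. With probability at least $0.9$, both $E_{\rm stat}$ and $\ln\Phi$ can be determined to within $\epsilon$ from $N$ independent gauge fields, where
$$\ln N\le\exp\Big(C'\sqrt{\ln\frac2{a\epsilon}}\Big).\tag{11}$$
The constant $C'$ and the procedure depend only on the constants in U and S.

*Proof.* Let $\eta\le\frac14$, to be fixed at the end. Apply Theorem 1 with $\delta=\eta a^{2\kappa}$ and the smallest $x_0$ for which $e^{-\Delta x_0}\le\delta$. Denote the bound on $\ln|G|$ in (10) by $\ell$. Then
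$$\big\|\hat G\psi-\langle\Omega|\psi\rangle\,\Omega\big\|\le2\delta\|\psi\|\le2\eta\,\Phi .\tag{12}$$

*Trial states.* Run the construction with bare Wilson lines and the constants
$$\tilde c_{k,n}=c_{k,n}\,e^{-E_{\rm stat}(n-2)t_k}.$$
Every term has total length $x_0$, so the outcome is $e^{-E_{\rm stat}x_0}G$. Thus $Y=G/|G|$ depends only on the $\tilde c_{k,n}$.

There are at most $mK$ of these constants. By U they satisfy $|\ln\tilde c_{k,n}|\le2\kappa/a+\ln\zeta+1$. Let each logarithm run over a grid of spacing $\theta^2/8$ in this range. This gives $N_{\rm t}$ trial lines $Y$ of weight one, with
$$\ln N_{\rm t}=O(mKy)=e^{O(\sqrt y)} .$$
At least one of them meets the condition on $\xi$. By (12), its state $\phi=\hat Y\psi$ has
$$\sin\vartheta\le2\eta,\qquad\|\phi\|^2\ge2\nu,\qquad\nu=\tfrac18a^{2\kappa}e^{-2\ell},$$
where $\vartheta$ is the angle between $\phi$ and $\Omega$.

*Measurement.* For each trial line, measure $\langle\phi|\phi\rangle$, $\langle\phi|T|\phi\rangle$ and $\langle\psi|\phi\rangle$. Each is a correlation function with a line of weight one, so its variance is at most $a^{-\kappa}$. Take
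$$N=\big\lceil30\,N_{\rm t}\,a^{-\kappa}(\eta^2\nu)^{-2}\big\rceil .$$
By Chebyshev's inequality and a union bound, all $3N_{\rm t}$ averages are within $\eta^2\nu$ of their true values with probability at least $0.9$.

Discard the trial states whose measured $\langle\phi|\phi\rangle$ is below $\nu$. The good state survives. For every survivor, $q=\langle\phi|T|\phi\rangle/\langle\phi|\phi\rangle$ is measured with error $O(\eta^2)$, and $|\langle\psi|\phi\rangle|/\|\phi\|$ with error $O(\eta^2a^{-\kappa})$.

*Selection.* Put $\lambda=e^{-aE_{\rm stat}}$, which lies between $e^{-\kappa}$ and $e^\kappa$. Positivity of $T$ and the gap imply, for every state,
$$\lambda\,(1-\sin^2\vartheta)\le q\le\lambda\,\big[1-(1-e^{-a\Delta})\sin^2\vartheta\big].$$
Select the survivor with the largest measured $q$. Comparison with the good state shows that it has $q=\lambda\,[1+O(\eta^2)]$, and hence $\sin\vartheta=O(\eta/\sqrt a)$. Its measured values therefore satisfy
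$$-\frac1a\ln q=E_{\rm stat}+O(\eta^2/a),\qquad\frac{|\langle\psi|\phi\rangle|}{\|\phi\|}=\Phi\,\big[1+O(\eta\,a^{-2\kappa-1/2})\big].$$

Finally take $\eta$ to be a sufficiently small constant times $\epsilon\,a^{2\kappa+1}$. Then $y$ and $x_0$ are $O(\ln(2/a\epsilon))$, and
$$\ln N=4\ell+\ln N_{\rm t}+O(y),$$
which proves (11). ∎

The search over all trial lines is wasteful, but the logarithm of the total arithmetic work still obeys a bound of the form (11).

Part of the outcome does not depend on U. Every $\phi$ is a state of the unsmeared theory, so $-a^{-1}\ln q$ is always an upper bound on $E_{\rm stat}$. Measuring $\langle\phi|T^2|\phi\rangle$ gives the residual of $\phi$, which tests whether it is an eigenstate, as in [13].

### 2.5 Connection to finite heavy quark mass

The renormalization and matching factors of the static current do not depend on the volume. They cancel between a large box $L$ and a small box $L_0$ in which a relativistic b-quark can be simulated [5,6]:
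$$F_{\rm B_s}\sqrt{m_{\rm B_s}}=\lim_{a\to0}\frac{\Phi(L)}{\Phi(L_0)}\times\big[F_{\rm PS}\sqrt{m_{\rm PS}}\,\big](L_0,M_{\rm b})\times\big\{1+O(1/M_{\rm b})\big\}.\tag{13}$$
In contrast to [2,3,5,6], I use ground states in periodic boxes instead of Schrödinger functional observables. Theorem 2 then applies to both numerator and denominator, if U and S hold in both boxes.

The second factor is computed with relativistic quarks, whose noise rate does not diverge as $a\to0$. The same is true of the relativistic data at lower masses, from which the $1/M_{\rm b}$ correction is obtained by interpolation.

## 3 The b-quark's mass

The mass counterterm is independent of the volume as well. Following [3], the quark mass is obtained in three steps:

1. Compute the heavy-light ground-state energy $m_{\rm PS}(L_0,M)$ in small-volume QCD as a function of the renormalization group invariant mass $M$.

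2. Compute $E_{\rm stat}(L)-E_{\rm stat}(L_0)$ at equal bare parameters, using Theorem 2 in both boxes.

3. Insert the experimental meson mass and solve for $M_{\rm b}$ in
$$m_{\rm B_s}=\lim_{a\to0}\big[E_{\rm stat}(L)-E_{\rm stat}(L_0)\big]+m_{\rm PS}(L_0,M_{\rm b})+O(1/M_{\rm b}).\tag{14}$$

The two continuum limits in (13) and (14) contain all the static input.

**Corollary.** Assume U and S in both boxes. Suppose that these two limits are approached with errors $O(a^\sigma)$ for some $\sigma>0$. Then both can be determined to accuracy $\epsilon\le\frac12$, with probability at least $0.8$, from $N$ gauge fields per box, where
$$\ln N\le\exp\big(C''\sqrt{\ln(1/\epsilon)}\big)=\epsilon^{-o(1)} .\tag{15}$$

*Proof.* Choose $a$ to be a small constant times $\epsilon^{1/\sigma}$, so that the cutoff effects are below $\epsilon/2$. Apply Theorem 2 with accuracy $\epsilon/4$ in each box. ∎

For comparison, consider the established method with full O($a$) improvement. It needs $a\propto\epsilon^{1/2}$ and $x_0\propto\ln(1/\epsilon)$, while $g_0^2\propto1/\ln(1/a)$. Equation (1) then gives
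$$\ln N\simeq2\mu x_0\propto\epsilon^{-1/2}$$
for each of the static actions in [2,7,9]. A flowed action with $r\propto\epsilon^{1/2}$ has the same scaling up to logarithms. At the shorter separations sufficient for the Lanczos method, $\mu x_0$ scales like $\epsilon^{-1/4}$ up to logarithms. The bound (15) lies below every such power.

## 4 Conclusions and outlook

The modified static actions behind [2], and their successors, reduce the coefficient of the power divergence in the noise exponent. Granted universality in the form U, the construction given here removes the power itself. It works with dynamical quarks and ordinary importance sampling, and it leaves the continuum limit unchanged. It applies to the static input of both $F_{\rm B_s}$ and the b-quark mass.

The result has three limitations.

- Assumption U follows from the usual effective-theory reasoning but has not been proved mathematically. The proofs also use a positive transfer matrix, so they do not cover the quenched approximation or actions that lack one.
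- The cost (15) is still not polynomial in $1/\epsilon$.
- The constants are large, and I claim no gain at present lattice spacings. No simulation was performed, and the numerical values of $F_{\rm B_s}$ and $\overline m_{\rm b}$ in [7,20] are not improved.

The natural numerical test is the first step, eq. (7) with $k=0$: a flowed line with unsmeared ends, used as a variational trial state. It can be measured on existing ensembles, and its residual would show directly how well (4) describes the lattice theory.

## References

[1] E. Eichten, B. Hill, Phys. Lett. B 234 (1990) 511.

[2] J. Heitger, hep-ph/0311045.

[3] J. Heitger, R. Sommer, JHEP 02 (2004) 022.

[4] F. Bernardoni et al., arXiv:1311.5498; arXiv:1404.3590.

[5] D. Guazzini, R. Sommer, N. Tantalo, JHEP 01 (2008) 076.

[6] A. Conigli et al., arXiv:2312.09811.

[7] S. Kuberski et al., arXiv:2603.25295.

[8] G. P. Lepage, Nucl. Phys. B (Proc. Suppl.) 26 (1992) 45.

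[9] M. Della Morte et al., Phys. Lett. B 581 (2004) 93; M. Della Morte, A. Shindler, R. Sommer, hep-lat/0506008.

[10] M. Lüscher, JHEP 08 (2010) 071; M. Lüscher, P. Weisz, JHEP 02 (2011) 051.

[11] N. Brambilla, X.-P. Wang, arXiv:2312.05032.

[12] B. Blossier, M. Della Morte, G. von Hippel, T. Mendes, R. Sommer, JHEP 04 (2009) 094.

[13] M. L. Wagman, arXiv:2406.20009.

[14] M. Lüscher, P. Weisz, JHEP 09 (2001) 010; M. Cè, L. Giusti, S. Schaefer, Phys. Rev. D 95 (2017) 034503.

[15] W. Detmold et al., arXiv:2101.12668; R. Abbott et al., arXiv:2606.15986.

[16] J.-L. Lions, Y. Maday, G. Turinici, C. R. Acad. Sci. Paris Sér. I 332 (2001) 661; R. D. Falgout et al., SIAM J. Sci. Comput. 36 (2014) C635.

[17] M. Lüscher, Commun. Math. Phys. 54 (1977) 283.

[18] K. Symanzik, Nucl. Phys. B 226 (1983) 187.

[19] M. Kurth, R. Sommer, Nucl. Phys. B 597 (2001) 488.

[20] Y. Aoki et al. (FLAG), arXiv:2411.04268.
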